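\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Iso}{\mathrm{Iso}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\nobreak\hfill$\square$\par\medskip}

\begin{document}
\title{A short proof of the equivariance of compact Euclidean hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} {\small Moutinho and Tojeiro showed that an
isometric immersion $f\colon M^n\to\R^{n+1}$, $n\geq 3$, of a compact
Riemannian manifold is equivariant with respect to an orthogonal
representation of the identity component of the isometry group of
$M^n$. They deduced this from Sacksteder's rigidity theorem. We give a
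direct proof, based on the Gauss equation and Sard's theorem, that
uses no rigidity theorem and no theory of the relative nullity
foliation. We also shorten their proof that a locally polar action on
$M^n$ gives rise to a polar representation.}

\section{Introduction}

Let $f\colon M^n\to\R^{n+1}$ be a compact hypersurface, by which we
mean a smooth isometric immersion of a compact connected Riemannian
manifold without boundary. The manifold need not be orientable and $f$
need not be injective. We place the origin of $\R^{n+1}$ at the center
of mass of $f$, so that
\begin{equation}\label{eq:center}
\int_M f=0
\end{equation}
for the Riemannian measure. Write $\Iso^0(M^n)$ for the identity
component of the isometry group of $M^n$. The purpose of this note is
to give an elementary proof of the following result of Moutinho and
Tojeiro (\cite{mt}, Theorem 1).

\begin{theorem}\label{thm:main}
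For every compact hypersurface $f\colon M^n\to\R^{n+1}$ with $n\geq 3$
there is a Lie group homomorphism $\Phi\colon\Iso^0(M^n)\to SO(n+1)$
satisfying
$$f\circ g=\Phi(g)\circ f,\qquad g\in\Iso^0(M^n).$$
\end{theorem}

The choice of origin is left implicit in \cite{mt}. Some such choice
is needed for $\Phi(g)$ to be linear, as the round sphere shows.

Theorem \ref{thm:main} has its roots in the work of Kobayashi
\cite{ko} on homogeneous hypersurfaces and that of Mercuri, Podest\`a,
Seixas and Tojeiro \cite{mpst} on hypersurfaces of cohomogeneity one.
The proof in \cite{mt} starts from Sacksteder's theorem \cite{sa}, in
the strong form that any two isometric immersions of $M^n$ into
$\R^{n+1}$ have shape operators related by $\tilde A=\pm A$ at each
point. The sign is then fixed by the connectedness of the group. The
difficulty thus lies in Sacksteder's theorem. Its proof (see
\cite{daj}, Theorem 6.14) has to deal with the points where $A$ has
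rank at most two, and does so through the completeness of leaves of
relative nullity and a differential equation along them. Later related
results include the extension of Sacksteder's theorem to higher
codimension by Florit and Guimar\~aes \cite{fg}, and its infinitesimal
counterpart by Dajczer and Rodr\'{\i}guez \cite{dr}, which excludes
open totally geodesic subsets.

We keep the connectedness argument of \cite{mt}, but apply it to the
number $\det(\tilde A-A)$. It then needs only linear algebra as input,
and it shows that this determinant vanishes for the pair $f$,
$f\circ g$. We prove that the vanishing alone forces two compact
hypersurfaces to be congruent. For this we look at a single regular
fiber of the field of rotations that carries one immersion to the
other. No cases are distinguished according to the rank of $A$, and
totally geodesic points need no special treatment.

The main application of Theorem \ref{thm:main} in \cite{mt} concerns
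polar actions. An isometric action of a compact Lie group is
\emph{locally polar} if the normal spaces to its principal orbits form
an integrable distribution. Its \emph{cohomogeneity} is the least
codimension of an orbit, which is that of the principal ones. An
orthogonal representation is \emph{polar} if some linear subspace,
called a \emph{section}, meets every orbit and is orthogonal to the
orbits at each of its points. The next result is Theorem 2 of
\cite{mt}. We derive it from Theorem \ref{thm:main} by differentiating
a one-form.

\begin{theorem}\label{thm:polar}
Let $f$ and $\Phi$ be as in Theorem \ref{thm:main}. If a closed
connected group $G$ of isometries of $M^n$ acts locally polarly with
cohomogeneity $k$, then the representation $\Phi|_G$ is polar and has
cohomogeneity $k+1$.
\end{theorem}

Several ingredients below have precedents. The field of rotations is
the classical tool for the uniqueness part of the fundamental theorem
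of hypersurfaces (cf.\ \cite{lx}, Section 2), and Lemma
\ref{le:gauss} is a variant of the algebra behind the Beez--Killing
theorem. The flatness of our fiber is analogous to that of the fibers
of a Gauss map or gradient map of constant rank, due to Chern--Lashof
\cite{cl} and Hartman--Nirenberg \cite{hn}. The closest argument we
know is that of Ge, Lai and Zhu (\cite{glz}, Section 2). For the
support map of a Codazzi tensor on a round sphere, they obtain a
compact fiber by applying Sard's theorem to a projection of the map,
and they show that the image of the differential is constant along it.
The same two steps are applied to the field of rotations in
Proposition \ref{prop:cong}.

\section{Proof of Theorem \ref{thm:main}}

Besides the Gauss and Weingarten formulas and the Gauss equation, we
use two standard facts. The first is Sard's theorem \cite{sard}: the
critical values of a smooth map $M^n\to\R^r$ form a set of measure
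zero. The second is that the isometries of $M^n$ form a Lie group that
acts smoothly on $M^n$ \cite{ms}.

Let $f,\tilde f\colon M^n\to\R^{n+1}$ be isometric immersions. A
linear isometry between two hyperplanes of $\R^{n+1}$ extends to
exactly one element of $SO(n+1)$. Hence there is a unique map
$R\colon M^n\to SO(n+1)$, clearly smooth, such that
$$\tilde f_*=Rf_*.$$
We regard $R$ as a matrix-valued function. Given a local unit normal
field $N$ of $f$, let $A$ and $\tilde A$ be the shape operators of $f$
and $\tilde f$ with respect to $N$ and $\tilde N=RN$, and set
$$D=\tilde A-A.$$
Reversing $N$ only changes the sign of $D$, so $\ker D$ is defined on
all of $M^n$.

Differentiate $Rf_*Y=\tilde f_*Y$ and $RN=\tilde N$ in the direction
of $X$, using the formulas
$$X(f_*Y)=f_*\nabla_XY+\<AX,Y\>N,\qquad X(N)=-f_*AX$$
and their analogues for $\tilde f$. The terms containing $\nabla_XY$
cancel, and we get
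\begin{equation}\label{eq:dR}
dR(X)\,(f_*Y+tN)=\<DX,Y\>\tilde N-t\,\tilde f_*DX
\end{equation}
for all $X,Y\in T_xM$ and $t\in\R$. The two terms on the right are
orthogonal and $D$ is symmetric. Therefore $\ker dR=\ker D$, and
\begin{equation}\label{eq:ker}
f_*(\ker dR_x)=\{v\in\R^{n+1}:\ dR(X)v=0\ \mbox{for all }X\in T_xM\}
\quad\mbox{if }dR_x\neq 0.
\end{equation}
Indeed, if $D\neq0$ at $x$, then (\ref{eq:dR}) vanishes for all $X$
exactly when $t=0$ and $DY=0$.

\begin{proposition}\label{prop:cong}
If $M^n$ is compact and connected and $\det D=0$ everywhere, then $R$
is constant. Hence $\tilde f=Rf+b$ for some $b\in\R^{n+1}$.
\end{proposition}

\proof Let $r$ be the maximal rank of $dR$. Since $\ker dR=\ker D$, we
have $r<n$. Suppose that $r>0$. Choose $r$ entries $u_1,\dots,u_r$ of
the matrix $R$ whose differentials are independent at some point. The
image of $u=(u_1,\dots,u_r)\colon M^n\to\R^r$ has nonempty interior,
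so by Sard's theorem it contains a regular value $c$ of $u$. Let $L$
be a connected component of $u^{-1}(c)$. It is a compact submanifold
without boundary of dimension $n-r>0$.

Near any point of $L$, complete $u_1,\dots,u_r$ to a system of
coordinates $u_1,\dots,u_n$ of $M^n$. On this chart
$\ker dR\subset\ker du$, and equality holds because $du$ has rank $r$
and $dR$ has rank at most $r$. Thus $\partial_jR=0$ on the chart for
$j>r$, and so
$$\partial_j(\partial_iR)=\partial_i(\partial_jR)=0,
\qquad 1\leq i\leq n,\quad j>r.$$
In other words, the matrices $\partial_iR$ are locally constant along
$L$. At the points $x$ of $L$ in the chart we have $T_xL=\ker dR_x$
and $dR_x\neq0$, so (\ref{eq:ker}) reads
$$f_*T_xL=\{v\in\R^{n+1}:\ \partial_iR(x)\,v=0\ \mbox{for }
1\leq i\leq n\}.$$
Since $L$ is connected, $f_*T_xL$ is therefore one and the same
nonzero subspace $V$ for all $x\in L$. Take $0\neq v\in V$. At a
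maximum point of the function $\<f,v\>$ on $L$ we find that $v$ is
orthogonal to $V$, which is absurd. Hence $r=0$, that is, $R$ is
constant, and then $d(\tilde f-Rf)=0$.\qed

The assumption on the dimension enters only through the following
pointwise fact.

\begin{lemma}\label{le:gauss}
If $n\geq3$, then $\tilde A=-A$ at every point where $D$ is
invertible.
\end{lemma}

\proof The two immersions induce the same metric, so the Gauss
equation gives $\tilde AX\wedge\tilde AY=AX\wedge AY$ in
$\Lambda^2T_xM$. In terms of $S=\tilde A+A$ this says that
$SX\wedge DY+DX\wedge SY=0$. Hence $C=SD^{-1}$ satisfies
\begin{equation}\label{eq:C}
CX\wedge Y+X\wedge CY=0\quad\mbox{for all }X,Y\in T_xM.
\end{equation}
Taking the exterior product with $X$ gives $X\wedge CX\wedge Y=0$ for
all $Y$. As $n\geq3$, this forces $X\wedge CX=0$. Thus every nonzero
vector is an eigenvector of $C$, so $C=\lambda I$. Now (\ref{eq:C})
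yields $\lambda=0$, whence $S=0$.\qed

\noindent{\em Proof of Theorem \ref{thm:main}.} For
$g\in\Iso^0(M^n)$, let $R_g$ and $D_g$ be the objects attached above
to $f$ and $\tilde f=f\circ g$. Fix $x\in M^n$ and a unit normal
vector of $f$ at $x$. Since $(g,y)\mapsto f(gy)$ is smooth, $R_g(x)$
and $D_g(x)$ depend smoothly on $g$. By Lemma \ref{le:gauss}, the
continuous function
$$g\mapsto\det D_g(x)$$
can take only the values $0$ and $\det(-2A(x))$. It vanishes at the
identity, hence on the whole connected group $\Iso^0(M^n)$.

As $x$ was arbitrary, Proposition \ref{prop:cong} shows that $R_g$ is
a constant $\Phi(g)\in SO(n+1)$ and that $f\circ g=\Phi(g)f+b_g$.
Because $g$ preserves the Riemannian measure, integration over $M^n$
and (\ref{eq:center}) give $b_g=0$. The map $g\mapsto\Phi(g)=R_g(x)$
is smooth. Finally,
$$\Phi(gh)f=f\circ g\circ h=\Phi(g)\Phi(h)f,$$
so the rotations $\Phi(gh)$ and $\Phi(g)\Phi(h)$ agree on the
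hyperplane $f_*T_xM$ and are therefore equal.\qed

\begin{remarks}{\em
$(i)$ The group structure played no role in showing that $f\circ g$ is
congruent to $f$. The same argument applies to any family of smooth
isometric immersions of a compact connected $M^n$, $n\geq 3$, into
$\R^{n+1}$ that is connected in the $C^2$ topology. It thus recovers
the consequence of Sacksteder's theorem that such a hypersurface has
only trivial isometric bendings.\vspace{1ex}

\noindent $(ii)$ It is noted in \cite{mt} that Theorem \ref{thm:main}
has an analogue for compact hypersurfaces of hyperbolic space. Our
proof covers it as well. Use the hyperboloid model of $\Hy^{n+1}$, and
let $R$ be the Lorentz transformation of determinant one with
$Rf=\tilde f$ and $Rf_*=\tilde f_*$. Then (\ref{eq:dR}) and Lemma
\ref{le:gauss} are unchanged, and $dR(X)f=0$. The subspace that is
constant along $L$ is now $V=\R f(x)\oplus f_*T_xL$. Hence $f(L)$
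would be a compact open subset of $\Hy^{n+1}\cap V\cong\Hy^{n-r}$,
which is impossible. The resulting group of Lorentz transformations
fixes the timelike vector $\int_Mf$, so it lies in a conjugate of
$SO(n+1)$. We do not treat the variants for noncompact or spherical
hypersurfaces that are also mentioned in \cite{mt}.}
\end{remarks}

\section{Proof of Theorem \ref{thm:polar}}

Being connected, $G$ lies in $\Iso^0(M^n)$. Let
$\g\subset\mathfrak{so}(n+1)$ be the Lie algebra of the compact group
$\Phi(G)$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:orbit}
f_*T_x(Gx)=\g f(x),\qquad x\in M^n.
\end{equation}
By the principal orbit theorem (see \cite{br}, Chapter IV), the
principal orbits of $G$ fill an open and dense subset of $M^n$. Let
$\mathcal H$ be the distribution of their normal spaces, which has
rank $k$ and is integrable by assumption.

At a maximum point of $|f|$ the position vector is nonzero and normal
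to the hypersurface. Hence there is a nearby point $p$, on a principal
orbit, such that $q=f(p)$ does not belong to $f_*T_pM$. Set
$\Sigma=(\g q)^\perp$. By (\ref{eq:orbit}), this subspace has
dimension $k+1$ and contains $f_*\mathcal H_p$. It also contains $q$,
because the elements of $\g$ are skew-symmetric. Therefore
\begin{equation}\label{eq:sigma}
\Sigma=\R q\oplus f_*\mathcal H_p.
\end{equation}

We claim that $\Sigma$ is a section. That it meets every orbit is a
standard observation: if $w$ maximizes $\<\,\cdot\,,q\>$ on an orbit
of $\Phi(G)$, then $\<w,\xi q\>=-\<\xi w,q\>=0$ for all $\xi\in\g$,
so $w\in\Sigma$.

For orthogonality, fix $\xi\in\g$. We must show that the
skew-symmetric form $\<\xi v,w\>$ vanishes for $v,w\in\Sigma$. For
$v=q$ this is the definition of $\Sigma$, so by (\ref{eq:sigma}) it
remains to consider $v,w\in f_*\mathcal H_p$. The one-form
$\theta(X)=\<\xi f,f_*X\>$ annihilates $\mathcal H$ by
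(\ref{eq:orbit}). Since $\mathcal H$ is integrable, any two of its
local sections $X,Y$ satisfy
$$0=X\theta(Y)-Y\theta(X)-\theta([X,Y])
=\<\xi f_*X,f_*Y\>-\<\xi f_*Y,f_*X\>=2\<\xi f_*X,f_*Y\>.$$
This proves the claim.

Every orbit of $\Phi(G)$ meets $\Sigma$ orthogonally, and so has
codimension at least $k+1$. The orbit of $q$ has codimension exactly
$k+1$, which is therefore the cohomogeneity.\qed

\end{document}
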